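# Hyperfine fields of localized hole states in PrBa$_2$Cu$_3$O$_{6+y}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the $^{141}$Pr hyperfine tensor of the Fehrenbacher–Rice state, in which a hole is shared between Pr and its oxygen ligands. This state has been identified with the nonmagnetic site seen by NMR in PrBa$_2$Cu$_3$O$_{6+y}$. It is, however, a Kramers doublet, and we show that covalency and the crystal field cannot quench its hyperfine field. With the Hund's rule multiplets of $4f^1$ and $4f^2$ we derive a lower bound on the resonance frequency for all hybridization strengths and charge transfer energies. For the doublet that grows out of the proposed singlet, the bound holds in every tetragonal crystal field. The frequency exceeds 1 GHz once the binding energy exceeds the crystal field splitting, whereas the measured offset is below 25 MHz. The data therefore limit the hybridization energy of an unpaired hole at the resonating site to 6 meV, and to less than 2 K in the crystal field fitted to that site. A strongly bound hole has a moment of 1.3–2.8 $\mu_B$ along its easy axis and resonates at 1.7–2.9 GHz.

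PACS numbers: 74.72.-h, 76.60.-k, 71.70.Ch, 71.70.Jp

## I. INTRODUCTION

The absence of superconductivity in PrBa$_2$Cu$_3$O$_7$ (Pr123) is usually explained by the model of Fehrenbacher and Rice (FR) [1]. The $4f_{z(x^2-y^2)}$ orbital of Pr points at eight oxygen neighbours. Hybridization with them can draw a hole out of the CuO$_2$ band and into a mixture of $4f^1$ and $4f^2\underline L$, where $\underline L$ is a ligand hole. Liechtenstein and Mazin gave a band version of this idea [2], and Mazin showed that the original model also has some dispersion [3]. Oxygen x-ray absorption supports the hybridization [4,5]. On the other hand, Yang et al. recently found no FR band in photoemission from Pr-substituted YBa$_2$Cu$_3$O$_7$, and obtained the FR configuration only as a metastable solution in DFT+$U$ [6]. A local signature of the hole state is therefore still needed.

The $^{141}$Pr resonance discovered by Nehrke and Pieper [7] is the obvious candidate. It shows the van Vleck response of a singlet with almost no ordered moment. This conflicts with the Pr order found by neutron diffraction [8,9], and the interpretation was disputed [8–10]. Pieper, Wiekhorst and Wolf (PWW) [11] proposed that both experiments are right and see different ions. In their picture NMR detects Pr with an FR hole, in a singlet ground state, while neutrons detect ordinary Pr$^{3+}$. They concluded that doping dilutes the magnetic lattice, and used this as an argument against Pr–Pr exchange as the origin of the order.

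PWW describe the hole site by a crystal electric field (CEF) acting on $4f^2$, which leaves out the spin of the hole. With this spin included the cluster has an odd number of electrons, and by Kramers' theorem it has no singlet. This elementary remark does not yet rule out the assignment. NMR measures the hyperfine field, and a doublet can have a very small one. The unpaired spin might stay on oxygen beside a $4f^2$ singlet, or the contributions of the two configurations might cancel. Since neither the covalency nor the CEF of the hole site is known, a calculation for one parameter set would not decide the matter.

Related multiplet problems have been studied. Kuramoto and coworkers treated the hybridization of the same $f$ orbital in the Pr skutterudites [12], and the $\Gamma_8$ ground state of tetravalent Pr in an oxygen cube is known from PrO$_2$ [13]. We are not aware of a calculation of the hyperfine tensor of the FR state, or of a bound on it.

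Below we derive such a bound and evaluate the tensor for strong and weak binding. We then compare with the published NMR data and discuss where the resonance of a localized hole should be sought.

## II. MODEL AND RESULTS

### A. The PrO$_8$ cluster

We take $x,y,z$ along the crystal axes $a,b,c$. The ligand orbital $p$ hybridizes with $f=(f_2+f_{-2})/\sqrt2$. We keep the lowest multiplet of each configuration:

- the states $|m\rangle$ of $4f^1$, $^2F_{5/2}$, with $p$ full;
- the states $|M\rangle h_\sigma$ of $4f^2$, $^3H_4$, where $h_\sigma$ means that an electron of spin $\sigma$ is missing from $p$.

This is the level of approximation of the CEF analysis in Ref. [11]. The Hamiltonian is

$$
{\cal H}={\cal H}_1\oplus{\cal H}_2+V(T+T^\dagger),\qquad T=\sum_\sigma f^\dagger_\sigma p_\sigma . \tag{1}
$$

Here ${\cal H}_1$ and ${\cal H}_2$ contain tetragonal ($D_{4h}$) crystal fields, which need not be related. The charge transfer energy is included in ${\cal H}_1$. The levels of ${\cal H}_2$ extend from 0 to $W$.

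We write the ground state energy as $-\varepsilon$. Then $\varepsilon$ is the energy gained relative to an unhybridized ligand hole, and we consider bound states, $\varepsilon>0$. If $\phi$ is the $4f^1$ part of the ground state, the Schrödinger equation gives its $4f^2\underline L$ part as

$$
\chi\propto RT\phi,\qquad R=\frac{\varepsilon}{{\cal H}_2+\varepsilon},\qquad \rho\le R\le1,\qquad \rho=\frac{\varepsilon}{\varepsilon+W}. \tag{2}
$$

The vector $\phi$ is the lowest eigenvector of ${\cal H}_1-(V^2/\varepsilon)T^\dagger RT$. We denote the $4f^1$ weight by $w$.

The matrix elements of $T$ follow from Russell–Saunders coupling:

$$
\langle M|f^\dagger_{n\sigma}|m\rangle=\sqrt2\sum_{n'\sigma'}
\langle 3n',\tfrac12\sigma'|\tfrac52 m\rangle\,
\langle 3n,3n'|5M_L\rangle\,
\langle\tfrac12\sigma,\tfrac12\sigma'|1M_S\rangle\,
\langle 5M_L,1M_S|4M\rangle ,
$$

with $M_L=n+n'$ and $M_S=\sigma+\sigma'$. In units of $1/\sqrt{16170}$, and up to a common sign,

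$$
\begin{aligned}
T|\tfrac12\rangle&=\big(49|2\rangle-39|{-2}\rangle\big)h_\downarrow+\big(-7\sqrt{14}\,|3\rangle+39\sqrt2\,|{-1}\rangle\big)h_\uparrow,\\
T|\tfrac52\rangle&=\big(-9\sqrt{70}\,|4\rangle-25|0\rangle\big)h_\downarrow+10\sqrt5\,|1\rangle h_\uparrow,\\
T|{-\tfrac32}\rangle&=\big(19\sqrt5\,|0\rangle-\sqrt{14}\,|{-4}\rangle\big)h_\downarrow+\big(-38|1\rangle+4\sqrt7\,|{-3}\rangle\big)h_\uparrow .
\end{aligned}\tag{3}
$$

Reversing $m$, $M$ and $\sigma$ leaves the coefficients unchanged and gives the Kramers partners.

Equation (3) obeys a selection rule. Hybridization conserves the total spin $1/2$, which combines with $L=5$ to $F=9/2$ or $11/2$. But $J=4$ and the hole spin can only form $F=7/2$ or $9/2$. Hence $T\phi$ has $F=9/2$ and is a combination of the vectors

$$
\sqrt{\tfrac92+F_z}\;|F_z-\tfrac12\rangle h_\downarrow-\sqrt{\tfrac92-F_z}\;|F_z+\tfrac12\rangle h_\uparrow . \tag{4}
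$$

As a second check, Eq. (3) gives $T^\dagger T=7650$ on both doublets of the cubic quartet $\Gamma_8$, and $2520$ on the cubic doublet $\Gamma_7$.

In the present axes the low-lying quasi-triplet of ${\cal H}_2$ derives from the cubic $\Gamma_5$. It consists of a singlet $s$ and a doublet $e$, with

$$
s,\ s'=(|2\rangle\pm|{-2}\rangle)/\sqrt2,\qquad e=\cos\theta\,|{\pm3}\rangle+\sin\theta\,|{\mp1}\rangle .
$$

The cubic value of $\theta$ is $20.7^\circ$. The singlet $s'$ and the second doublet $e'$ lie high. The ground state proposed by PWW is $s$.

The hyperfine operator, in frequency units, is ${\bf I}\cdot\boldsymbol\Omega$. We have $\boldsymbol\Omega=A_1{\bf j}$ in $4f^1$ and $\boldsymbol\Omega=A{\bf J}$ in $4f^2$, with $A=1093$ MHz [11]. The angular factors of the two multiplets are $48/35$ and $296/225$ [14], so equal $\langle r^{-3}\rangle$ gives $A_1=1139$ MHz. Contraction of the shell in Pr$^{4+}$ raises this value. The bounds use only $A_1\ge A$.

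For a doublet $\psi_\pm$, the principal hyperfine frequencies are $\nu_\parallel=|\langle\psi_+|\Omega_z|\psi_+\rangle|$ and $\nu_\perp=|\langle\psi_-|\Omega_x|\psi_+\rangle|$. They can be written

$$
\nu_\alpha=|wA_1\bar j_\alpha+(1-w)A\bar J_\alpha| , \tag{5}
$$

where the bars denote the corresponding matrix elements in the normalized $\phi$ and $\chi$. When the doublet is polarized along $\alpha$, $\nu_\alpha$ is the offset of the NMR frequency extrapolated to zero field. The moment $\mu_\alpha$ is obtained in the same way from $\frac67{\bf j}$ and $\frac45{\bf J}+2{\bf S}_h$, where ${\bf S}_h$ is the hole spin.

### B. Lower bound for the hyperfine frequency

There are two kinds of doublet. The first, $\Gamma_6^t$, has $\phi=|{\pm\frac12}\rangle$ and contains $s\,h_\sigma$. It is the state that grows out of the PWW singlet. The second, $\Gamma_7^t$, has $\phi\propto|\frac52\rangle-k|{-\frac32}\rangle$, where $k=1/\sqrt5$ in cubic symmetry.

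We show that for all $V$ and all charge transfer energies

$$
\boxed{\ \max(\nu_\parallel,\nu_\perp)\ \ge\ 0.4\,A\left[w+(1-w)\frac{\varepsilon}{\varepsilon+W}\right].\ } \tag{6}
$$

If $\varepsilon\ge W$, there is moreover an axis $\alpha$ with

$$
\nu_\alpha\ge0.95\,A\approx1.04\ {\rm GHz},\qquad \mu_\alpha\ge0.65\,\mu_B . \tag{7}
$$

For $\Gamma_6^t$ the tetragonal fields are arbitrary. For $\Gamma_7^t$ we assume that they retain the main features of an oxygen cube:

1. The six levels of ${\cal H}_2$ above the quasi-triplet lie between $5W/8$ and $W$.
2. The doublet $e$ has $18^\circ\le\theta\le26^\circ$.
3. The lower $\Gamma_7^t$ eigenvector of ${\cal H}_1$ has $1/5\le k\le3/4$.

The neutron level schemes for $y=0$ and $y=1$ [15], as listed in Ref. [11], satisfy the first condition. The PWW field for $y=1$ satisfies the first two. The third allows about $13^\circ$ on either side of the cubic eigenvector.

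We use one standard fact. A positive matrix whose smallest and largest eigenvalues have ratio at least $\rho$ is a multiple of $1+D$, with $\|D\|\le(1-\rho)/(1+\rho)$. It therefore turns a vector by at most $\arcsin[(1-\rho)/(1+\rho)]$. This angle is below $19.5^\circ$ for $\rho=1/2$ and below $13.35^\circ$ for $\rho=5/8$.

**The doublet $\Gamma_6^t$.** Equations (2) and (3) give

$$
\chi\propto(\beta s+\beta's')h_\downarrow+(-\eta|3\rangle+\eta'|{-1}\rangle)h_\uparrow ,
$$

$$
\beta=5\sqrt2\,r,\qquad\beta'=44\sqrt2\,r',\qquad(\eta,\eta')=R_E\,(7\sqrt{14},\,39\sqrt2).
$$

Here $r$ and $r'$ are the eigenvalues of $R$ on $s$ and $s'$, and $R_E$ is its $2\times2$ block in the basis $(-|3\rangle,|{-1}\rangle)$. Put $B^2=\beta^2+\beta'^2$, $G^2=\eta^2+\eta'^2$ and $N=B^2+G^2$. Then

$$
N\bar J_\parallel=4\beta\beta'+3\eta^2-\eta'^2,\qquad
N\bar J_\perp=\sqrt7(\beta'-\beta)\eta+3(\beta'+\beta)\eta' . \tag{8}
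$$

The $4f^1$ part has $\bar j_\parallel=1/2$ and $\bar j_\perp=3/2$. Both are positive, so Eq. (6) follows if either $\bar J_\parallel$ or $\bar J_\perp$ is at least $+0.4\rho$.

For $R=1$ we have $B^2=3922$ and $G^2=3728$. In general, therefore, both $G/B$ and $B/G$ are at least $0.974\rho$, and $BG/N\ge0.499\rho$.

Suppose first that $|\eta'|\ge\frac43|\eta|$. Positivity of $R_E$ means $7\sqrt{14}\,\eta+39\sqrt2\,\eta'>0$, which forces $\eta'>0$. Thus $\eta'\ge0.8G$ and $|\eta|\le0.6G$. Since $\beta,\beta'>0$,

$$
N\bar J_\perp\ge(\beta+\beta')(3\eta'-\sqrt7|\eta|)\ge0.812\,BG,
$$

and so $\bar J_\perp\ge0.4\rho$.

In the opposite case $|\eta|>0.6G$, so that $3\eta^2-\eta'^2\ge0.44G^2$. Both $\beta/\beta'$ and its inverse are at least $5\rho/44$, which gives $4\beta\beta'\ge0.44\rho B^2$. Hence $\bar J_\parallel\ge0.44\rho$. This proves Eq. (6).

Now let $\rho\ge1/2$, and measure angles from the $\eta'$ axis. The vector $(\eta,\eta')$ lies within $19.5^\circ$ of $25.4^\circ$. Since $5/88\le\beta/\beta'\le5/22$, the vector $\big(\sqrt7(\beta'-\beta),\,3(\beta'+\beta)\big)$ lies between $29^\circ$ and $38.3^\circ$. Its length is at least $4B$. The two vectors enclose less than $33^\circ$, and $BG/N\ge0.39$. Equation (8) then gives $\bar J_\perp\ge1.3$. The hole spin contributes $(\beta'^2-\beta^2)/N>0$ to the moment of $\chi$, so $\mu_\perp>\mu_B$. This proves Eq. (7).

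**The doublet $\Gamma_7^t$.** We first show that the ground state has $1/5\le k\le3/4$.

Within this symmetry, write $R=r_0(1+D)+(r_e-r_0)|e\rangle\langle e|$. Here $r_0$ is the midpoint of the eigenvalues of $R$ on the upper levels, $r_e\ge r_0$, and $\|D\|\le3/13$. Then $\phi$ is the top eigenvector of a nonnegative combination of three real $2\times2$ matrices:

$$
-{\cal H}_1,\qquad T^\dagger|e\rangle\langle e|T,\qquad T^\dagger(1+D)T .
$$

The top eigenvector of the first is in the stated interval by assumption. That of the second has $k=(38-4\sqrt7\cot\theta)/(10\sqrt5)$, which lies between 0.24 and 0.73.

For the third, let $\phi_1,\phi_2$ be its orthonormal eigenvectors, rotated by $\delta$ from the cubic ones. The vanishing of the off-diagonal element requires

$$
|\langle T\phi_1|T\phi_2\rangle|\le\tfrac3{13}\,\|T\phi_1\|\,\|T\phi_2\| .
$$

The left side is $2565|\sin2\delta|$. Also $\|T\phi_1\|^2\|T\phi_2\|^2=7650\cdot2520+(2565\sin2\delta)^2$. It follows that $|\delta|<12^\circ$. The eigenvector near $\Gamma_8$ has an eigenvalue above 5600 and the other one below 3400. The top eigenvector therefore has $0.21<k<0.73$.

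The traceless part of a real symmetric $2\times2$ matrix is a vector in a plane, with a polar angle twice that of the top eigenvector. Our three vectors lie in one sector narrower than $180^\circ$. So does their sum, which proves the claim about $k$.

We now write $\chi\propto{\bf u}\,h_\uparrow-{\bf v}\,h_\downarrow$, with components on $M=1,-3$ and $M=4,0,-4$, respectively. By Eq. (3), ${\bf u}=R{\bf u}^0$ and ${\bf v}=R{\bf v}^0$, where

$$
{\bf u}^0=(10\sqrt5+38k,\ -4\sqrt7k),\qquad{\bf v}^0=(9\sqrt{70},\ 25+19\sqrt5k,\ -\sqrt{14}k).
$$

With lengths $u,v$ and $N=u^2+v^2$,

$$
N\bar J_\parallel=u_1^2-3u_{-3}^2+4(v_4^2-v_{-4}^2),\qquad
-N\bar J_\perp=\sqrt{20}\,v_0u_1+\sqrt8\,v_4u_{-3} . \tag{9}
$$

The $4f^1$ part has

$$
\bar j_\parallel=\frac{5-3k^2}{2(1+k^2)}\ge1.06,\qquad-\bar j_\perp=\frac{\sqrt5k}{1+k^2}\ge0.43 .
$$

Over the allowed range of $k$, the vector ${\bf v}^0$ lies within $37.1^\circ$ of $|4\rangle$, within $66.05^\circ$ of $|0\rangle$, and within $1.71^\circ$ of their plane. By condition 1, $R$ turns it by less than $13.35^\circ$. Thus

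$$
v_4\ge0.636v,\qquad v_0\ge0.183v,\qquad|v_{-4}|\le0.26v,\qquad4(v_4^2-v_{-4}^2)\ge1.34v^2 .
$$

Also $|{\bf v}^0|\ge1.83|{\bf u}^0|$, the worst case being $k=3/4$. Hence $v\ge1.83\rho u$.

Let $\vartheta$ be the angle of ${\bf u}$, measured from $|1\rangle$ towards $|{-3}\rangle$. The angle of ${\bf u}^0$ lies between $-9^\circ$ and $-4^\circ$. We have

$$
{\bf u}=r_{e'}{\bf u}^0+(r_e-r_{e'})(e\cdot{\bf u}^0)\,e ,
$$

with $r_e\ge r_{e'}$ and $e\cdot{\bf u}^0>0$. Therefore $-9^\circ\le\vartheta\le72^\circ$.

If $\bar J_\parallel\ge0.4$, Eq. (6) holds for $\nu_\parallel$. Otherwise Eq. (9) gives $3.4u_{-3}^2>0.6u_1^2+0.94v^2$. This requires $\vartheta>22.7^\circ$ and $v<1.91u$. Consequently

$$
-N\bar J_\perp\ge uv\,(0.81\cos\vartheta+1.79\sin\vartheta)\ge1.43\,uv .
$$

For $\rho\le v/u\le1.91$ we have $uv/N\ge0.41\rho$, so $-\bar J_\perp\ge0.58\rho$. The two configurations contribute with the same sign, and Eq. (6) holds for $\nu_\perp$.

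Finally, for $\rho\ge1/2$ we have $|\vartheta|\le15.5^\circ$ and $v^2\ge0.83u^2$. Hence

$$
\bar J_\parallel\ge\frac{0.71u^2+1.34v^2}{u^2+v^2}\ge0.99 .
$$

The hole spin adds $(v^2-u^2)/N\ge-0.1$ to the moment of $\chi$. Equation (7) follows for the $c$ axis.

### C. Strong binding

When the hybridization dominates both crystal fields, we may set ${\cal H}_2=0$ and ${\cal H}_1=\Delta$. The eigenvalues of $T^\dagger T$ are $255/539$ on $\Gamma_8$ and $84/539$ on $\Gamma_7$. The ground state is therefore the quartet $\Gamma_8$ for every $\Delta$ and every $V\ne0$, with

$$
\varepsilon=\sqrt{\frac{\Delta^2}4+\frac{255}{539}V^2}-\frac\Delta2,\qquad w=\frac{\varepsilon}{2\varepsilon+\Delta}. \tag{10}
$$

A weak tetragonal field splits the quartet into $\Gamma_6^t$ and $\Gamma_7^t$. Setting $R=1$ and $k=1/\sqrt5$ in Eqs. (8) and (9) gives Table I. By the rule $F=9/2$, the moment of $\chi$ is $\frac{21}{20}\bar J_\alpha\,\mu_B$.

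**TABLE I.** Hyperfine frequencies and moments for strong binding, with $A_1=1139$ MHz. Each pair gives the values for $w=1$ and $w=0$. The dependence on $w$ is linear.

| Doublet | Axis | $\lvert\bar j\rvert$ | $\lvert\bar J\rvert$ | $\nu$ (GHz) | $\mu$ ($\mu_B$) |
|---|---|---|---|---|---|
| $\Gamma_6^t$ | $c$ | 1/2 | 388/3825 | 0.57, 0.11 | 0.43, 0.11 |
| $\Gamma_6^t$ | $ab$ | 3/2 | 2548/1275 | 1.71, 2.18 | 1.29, 2.10 |
| $\Gamma_7^t$ | $c$ | 11/6 | 30188/11475 | 2.09, 2.88 | 1.57, 2.76 |
| $\Gamma_7^t$ | $ab$ | 5/6 | 1684/2295 | 0.95, 0.80 | 0.71, 0.77 |

Along the easy axis, transferring an electron from oxygen to Pr raises the hyperfine field. The hybridized state also has little in common with the quasi-triplet. For cubic $\theta$, the projections of $T|\frac12\rangle$ on $s$ and $e$ have weights 50 and 25 out of 7650. Only $1/102$ of $\chi$ belongs to $\Gamma_5$. The small overlap agrees with the DFT+$U$ finding that the Pr$^{3+}$ ground state avoids the FR orbital [6].

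In this limit we can also admit a distortion of any symmetry, for example from disorder or a Jahn–Teller effect. In the usual pseudospin representation of $\Gamma_8$ [16], referred to the axes of the cube,

$$
\Omega_\alpha=\sigma_\alpha(c_0+c_1\lambda_\alpha),\qquad c_{0,1}=(P\pm Q)/2 .
$$

Here $P$ and $Q$ are the values of $\nu_\parallel$ for $\Gamma_7^t$ and $\Gamma_6^t$. The $\lambda_\alpha$ are three orbital Pauli matrices at $120^\circ$ in the plane spanned by $\tau_z$ and $\tau_x$. The resulting in-plane values, $(3P+Q)/4$ and $(P+3Q)/4$, agree with Table I.

Every Kramers doublet in the quartet has a projector $\Pi=(1+U)/2$. The matrix $U$ is a real unit combination of the five anticommuting matrices $\tau_z$, $\tau_x$ and $\tau_y\sigma_\alpha$. Let $d^2\le1$ be the weight of the last three. The squares of the three principal frequencies add up to $\frac12\sum_\alpha{\rm Tr}(\Pi\Omega_\alpha\Pi\Omega_\alpha)$. The terms linear in $U$ cancel because $\sum_\alpha\lambda_\alpha=0$, and the anticommutation rules give

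$$
\sum_i\nu_i^2=c_0^2(3-2d^2)+\tfrac12c_1^2(3+d^2)\ \ge\ c_0^2+2c_1^2\ \ge\ \tfrac23P^2 . \tag{11}
$$

We used $c_0\ge c_1\ge0$. The largest principal frequency is thus at least $\sqrt2P/3>0.98$ GHz, however the quartet is split.

### D. Weak binding

Sharper limits follow in the CEF that PWW fitted to the resonating site at $y=1$. Its tetragonal parameters are $b_{20}=-1.9$, $b_{40}=0.325$, $b_{44}=1.665$, $b_{60}=-0.0022$ and $b_{64}=-0.0252$ K. We omit the small orthorhombic term and rotate by $45^\circ$ from the cube axes to the crystal axes.

The ground state is then $s$, and $s'$ lies at $\Delta'=726$ K. The doublet block in the basis $|3\rangle,|{-1}\rangle$ is

$$
{\bf K}=\begin{pmatrix}247.8&-276.3\\-276.3&828.5\end{pmatrix}\ {\rm K}. \tag{12}
$$

It has $\theta=21.8^\circ$ and eigenvalues 137 and 939 K. These are the centres of the two split doublets tabulated by PWW.

For $\Gamma_6^t$ we now have $r=1$ and $r'=\varepsilon/(\varepsilon+\Delta')\ge r_{e'}$. Furthermore,

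$$
(\eta,\eta')=r_{e'}(7\sqrt{14},39\sqrt2)+(r_e-r_{e'})\,t\,(\cos\theta,-\sin\theta),
$$

where $t=7\sqrt{14}\cos\theta-39\sqrt2\sin\theta$ lies between 0 and 4. The second term can only increase $3\eta^2-\eta'^2$, so this quantity is at least $-984r'^2$. In addition, $N\le50+3872r'^2+16+3728r'^2$. Thus, for every $\varepsilon$,

$$
\bar J_\parallel\ge\frac{1760\,r'-984\,r'^2}{66+7600\,r'^2}. \tag{13}
$$

This gives $\nu_\parallel>25$ MHz for all $\varepsilon\ge0.7$ K, and $\nu_\parallel\ge109$ MHz for all $\varepsilon\ge3$ K.

To leading order in $V^2$ we can also remove the restriction to $^2F_{5/2}$. Let the $4f^1$ configuration have an arbitrary tetragonal level scheme, including $^2F_{7/2}$, at energies far above $W$. Eliminating it adds a term $-{\cal M}$ to ${\cal H}_2$, with ${\cal M}=V^2T{\cal H}_1^{-1}T^\dagger$. The range of ${\cal M}$ has $F=9/2$. Tetragonal symmetry and Eq. (4) then leave only two real parameters:

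$$
{\cal M}\,s\,h_\downarrow=\varepsilon\big[(s+\xi s')h_\downarrow+(\xi{\bf q}_--{\bf q}_+)h_\uparrow\big],\qquad{\bf q}_\pm=(\pm1/\sqrt7,\ 1).
$$

The vectors ${\bf q}_\pm$ refer to the basis of Eq. (12). First-order perturbation theory and Eq. (8) give

$$
\bar J_\parallel=\frac{4\varepsilon\xi}{\Delta'},\qquad\bar J_\perp=\varepsilon\,{\bf n}\cdot{\bf K}^{-1}(\xi{\bf q}_--{\bf q}_+),\qquad{\bf n}=(\sqrt7,3).
$$

The direct $4f^1$ contribution is neglected here, since it is of relative order $W/\Delta$. All dependence on the unknown level scheme is now in $\xi$ and $\varepsilon$. Eliminating $\xi$ yields

$$
\varepsilon=\frac{\tfrac14\Delta'\,({\bf n}\cdot{\bf K}^{-1}{\bf q}_-)\,\bar J_\parallel-\bar J_\perp}{{\bf n}\cdot{\bf K}^{-1}{\bf q}_+}
=49.3\ {\rm K}\times(0.468\,\bar J_\parallel-\bar J_\perp). \tag{14}
$$

The binding energy is fixed by the two hyperfine components. They cannot both vanish for a bound hole.

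## III. DISCUSSION

### A. Assignment of the Pr resonance

At 1.3 K, PWW find resonance frequencies that are linear in field up to 9 T along $c$ and 5 T in the plane. The offsets are below 25 MHz in all crystals [11]. We identify these offsets with $\nu_\parallel$ and $\nu_\perp$. Equation (6) then requires

$$
w+(1-w)\rho<0.058 .
$$

The $4f^1$ weight is below 6%. With the measured $W\approx1130$ K, the binding energy is below 70 K, or 6 meV. Table II collects this limit and the two sharper ones.

**TABLE II.** Upper limits on the binding energy of an unpaired hole at the site seen by NMR.

| Crystal field | $4f^1$ states | Equation | Limit on $\varepsilon$ |
|---|---|---|---|
| Tetragonal, as in Sec. II B, with $W=1130$ K | $^2F_{5/2}$, all orders in $V$ | (6) | 70 K |
| PWW, doublet derived from $s$ | $^2F_{5/2}$, all orders in $V$ | (13) | 0.7 K |
| PWW, doublet derived from $s$ | All, order $V^2$ | (14) | 1.7 K |

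The FR mechanism relies on this energy gain to withdraw holes from Cu–O bands whose width is of the order of an electronvolt. A few meV cannot play that role. For $\varepsilon\ge W$, the minimum frequency in Eq. (7) is forty times the experimental limit.

Identifying the offsets with $\nu_\alpha$ assumes that the doublet is quantized along the applied field, and is either polarized or slow on the NMR time scale. Two departures from this should be considered.

First, fast relaxation would multiply the hyperfine shift by the thermal polarization. By Eq. (7), a doublet with $\varepsilon\ge W$ is more than 75% polarized in 3 T at 1.3 K. Its shift would approach 1 GHz and saturate, contrary to the observed straight lines.

Second, a strong exchange field could pin the pseudospin at an angle $\Theta$ to $c$. The zero-field frequency would then be

$$
(\nu_\parallel^2\cos^2\Theta+\nu_\perp^2\sin^2\Theta)^{1/2}.
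$$

Given Eq. (7), this is below 25 MHz only if the other principal value is accidentally below 25 MHz and the pinning is aligned with that axis or plane to within $1.4^\circ$. No direction of pinning works for the states in Table I. Nor does any work for $\Gamma_6^t$ in the PWW field at $\varepsilon\ge W$, by Eqs. (7) and (13).

We conclude that, within this model, the observed line does not come from Pr carrying a localized FR hole. The evidence of PWW that the line belongs to the rare-earth site, and that two kinds of Pr are present, is unaffected. A centre with an even electron number remains possible, such as Pr$^{3+}$ in a modified CEF or a site with paired holes. Our calculation does not choose between these, and it does not cover itinerant holes.

### B. Higher multiplets

The bounds (6) and (7) are exact for the Hamiltonian (1). For a binding energy of several tenths of an eV, however, higher multiplets of $4f^2$ are admixed. We have no proof that covers all of them at arbitrary energies. Their effect can be examined in the opposite limit, which is again exactly solvable.

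Keep all 14 states of $4f^1$ and all 91 states of $4f^2$, with spin-orbit coupling and a cubic field, but neglect the Coulomb splitting of the terms. The FR orbital times spin transforms as the cubic $\Gamma_7$. The number of electrons in $\Gamma_8$ orbitals is therefore conserved.

In the hybridized quartet, one electron occupies $\Gamma_8$ and two occupy the $\Gamma_7$ orbitals of Pr and oxygen. The lowest state of these two is a pseudospin singlet, because only the singlet couples to the filled ligand orbital. It is invariant under time reversal and produces no hyperfine field. The entire field comes from the remaining $\Gamma_8$ electron.

For $j=5/2$, the frequencies are then the $w=1$ entries of Table I, whatever the actual covalency. The two opposite treatments of the term splitting thus give easy-axis frequencies in the same range, 1.7–2.9 GHz. This supports the use of Table I as an estimate for the real ion.

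### C. Magnetism of the hole sites

A strongly bound FR hole leaves its Pr site magnetic, with an easy-axis moment of 1.3–2.8 $\mu_B$. Doping replaces one magnetic ion by another. The rise of the Pr ordering temperature with oxygen content therefore poses no percolation problem, and the dilution argument of Ref. [11] against Pr–Pr exchange falls away. This is consistent with the sizeable Pr–Pr and Cu–Pr couplings that Lister et al. measured at $y=0.2$ [17].

Table I also provides a test of the FR model. If the hole sites are polarized along their easy axis in the ordered state, they should give a zero-field $^{141}$Pr resonance at 1.7–2.2 GHz for $\Gamma_6^t$, or 2.1–2.9 GHz for $\Gamma_7^t$. A tilted exchange field lowers these values according to the expression in Sec. III A. For comparison, ordered Pr$^{3+}$ moments of 0.3–1.2 $\mu_B$ correspond to 0.4–1.6 GHz.

If relaxation prevents NMR, the same hyperfine splitting should enter the $^{141}$Pr Mössbauer spectrum. An isolated, slowly relaxing centre would give six EPR lines, with $g_\perp=2.6$–$4.2$ for $\Gamma_6^t$ or $g_\parallel=3.1$–$5.5$ for $\Gamma_7^t$. The intensity of these signals should follow the number of localized holes.

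## IV. CONCLUSIONS

We have determined the hyperfine tensor of the FR state with the hole spin and the Hund's rule multiplets included. Its largest component has a lower bound set by the binding energy and the $4f^1$ weight, so a well bound hole cannot imitate a van Vleck singlet. The bound needs no knowledge of the hybridization or the charge transfer energy. For the doublet derived from the proposed singlet, it holds in every tetragonal crystal field.

The published frequency offsets consequently exclude, within this model, the assignment of the known Pr resonance to the FR state. That resonance is not evidence for localized FR holes. Whether they exist in Pr123 remains an experimental question. If they do, their sites are magnetic, and their nuclear resonance should be sought near 2 GHz.
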